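\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}

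\begin{document}

\title{Wild crepant resolutions with negative Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic we construct crepant resolutions of linear
quotient singularities with odd cohomology, with infinitely generated
Grothendieck group, and with negative Euler characteristic. Hence the
cohomology of a wild crepant resolution has in general no basis of algebraic
cycles, its Euler characteristic does not count anything, and its derived
category is not a quotient of an equivariant derived category of a
representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the classical forms of the McKay correspondence have no
general analogue for wild actions, that is, for groups of order divisible by
the characteristic. The method is a construction of crepant resolutions for a
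large class of modular representations.

Let $G\subset\mathrm{SL}(V)$ be a finite group and $Y\to V/G$ a crepant
resolution. Over $\CC$, Batyrev \cite{Bat} proved that the Euler characteristic
$\chi(Y)$ is the number of conjugacy classes of $G$, and that the conjugacy
classes account for all the Betti numbers, the odd ones being zero; see also
Denef--Loeser \cite{DL02}. The derived category of $Y$ is expected to be the
$G$-equivariant derived category of $V$, and Bridgeland, King and Reid
\cite{BKR} proved this in important cases.

In the wild case, Yasuda \cite{Yas17} replaced conjugacy classes with the
$G$-\'etale algebras $M$ over $K=\FF_q((t))$. If $V$ and $Y$ are defined over
$\FF_q$ and $G$ has no pseudo-reflection, his theorem gives
\begin{equation}\label{eq:mass}
\sharp Y(\FF_q)=\sum_M\frac{q^{\dim V-\bv_V(M)}}{\sharp\Aut^G(M/K)},
\end{equation}
where $\bv_V$ is a measure of ramification attached to $V$. The sum is infinite,
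so the formula leaves open whether $Y$ is still governed by finitely many data
from the representation theory of $G$. Yasuda asked for a formula for $\chi(Y)$
\cite[section 4]{Yas21} and for a wild version of the derived correspondence
(\cite[section 7]{Yas14}, \cite[section 12]{Yas21}).

The computed examples made a positive answer plausible.
\begin{itemize}
\item For $G=\ZZ/p$, one has $\chi(Y)=p$ \cite{Yas14}. For the Hilbert scheme of
$n$ points of the plane, $\chi(Y)$ is the number of partitions of $n$, and
\eqref{eq:mass} is Bhargava's mass formula \cite{Bha}.
\item Yamamoto \cite{Yam} and Fan \cite{Fan23} found examples in which $\chi(Y)$
exceeds the number of conjugacy classes. For certain groups, Fan \cite{Fan24}
related $\chi(Y)$ to the number of indecomposable representations. Tavernier
and Yasuda \cite{TY} computed stringy Euler numbers for split metacyclic
groups.
\item The Euler number correspondence extends to linearly reductive finite group
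schemes, by work of Satriano and Usatine \cite{SU}.
\end{itemize}
The main theorem shows that the general situation is different. Let $k$ be an
algebraically closed field of any characteristic $p>0$, and let $\ell\ne p$ be a
prime.

\begin{thm}\label{thm:main}
There are faithful representations over $k$ with determinant one and without
pseudo-reflections as follows.
\begin{enumerate}
\item A representation $V$ of $G=(\ZZ/p)^{2p+1}$, of dimension $2p(2p-1)$, such
that $V/G$ has a projective crepant resolution $Y$ with
$H^{4p-3}(Y,\QQ_\ell)\ne0$. More precisely, for a smooth projective curve $C$ of
genus $(p-1)^2$, the groups $H^1(C,\QQ_\ell)$ and $\Pic(C)$ are direct summands
of $H^{4p-3}(Y,\QQ_\ell)$ and $\CH^{2p-1}(Y)$ respectively.
\item For each $m\ge1$, a representation $V_m$ of $G_m=(\ZZ/p)^{2m}$, of
dimension $(3p-2)m+1$, such that $V_m/G_m$ has a projective crepant resolution
$Y_m$ and
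\[
\liminf_{m\to\infty}\chi(Y_m)=-\infty.
\]
\end{enumerate}
\end{thm}

By (2), no set of conjugacy classes, modules, torsors or other objects has
cardinality $\chi(Y)$ in general. From (1) we deduce the following.

\begin{cor}\label{cor:derived}
For $Y$ as in Theorem \ref{thm:main}(1), the group $K_0(Y)$ is not finitely
generated. If $V'$ is a representation of any finite group $H$, then $D^b(Y)$ is
equivalent neither to a Verdier quotient nor to an admissible subcategory of
$D^b([V'/H])$.
\end{cor}

We also obtain mass formulas which come from crepant resolutions but, unlike
Bhargava's, involve Weil numbers of odd weight (Corollary \ref{cor:mass}). We do
not determine which varieties can contribute to the cohomology of a wild crepant
resolution. Our groups have infinitely many indecomposable representations, so
the results say nothing about groups with cyclic Sylow $p$-subgroups.

In our examples $V=A\oplus B$, and $G$ acts by translations on the fibers of
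$V\to A$. The resolution is an affine space bundle over a modification of $A$.
The fixed loci are linear, but after the origin of $A$ is blown up, two
translations which are independent over $\FF_p$ become parallel over $k$ along
a rational scroll in the exceptional divisor. This scroll has to be blown up
too. We arrange that several such scrolls lie in one exceptional divisor, with
all discrepancies equal to zero. Their intersections carry the odd cohomology.

Section \ref{sec:conv} fixes notation. Section \ref{sec:trans} treats quotients
by translations and introduces two basic representations. Section
\ref{sec:princ} principalizes the ideals which arise from them. The resolutions
are constructed in section \ref{sec:constr}, and their Euler characteristics are
computed in section \ref{sec:euler}. Theorem \ref{thm:main} is proved in section
\ref{sec:main}, and the corollaries in section \ref{sec:cor}.

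\section{Convention and notation}\label{sec:conv}

\subsection{}
Varieties are quasi-projective over $k$. A smooth subvariety may be empty or
disconnected. Projective spaces and projective bundles parametrize lines. For a
birational morphism $T'\to T$ of smooth varieties, $K_{T'/T}$ is the divisor of
its Jacobian. We always write
\[
c:=p-1.
\]

\subsection{}
The symbol $\chi$ denotes the compactly supported $\ell$-adic Euler
characteristic, which for smooth varieties equals the ordinary one. It is
additive, and it is multiplicative in Zariski locally trivial fibrations. For a
smooth projective variety it is the degree of the top Chern class. For a
constructible function $\theta$ on $T$, we put
$\int_T\theta\,d\chi:=\sum_a a\,\chi(\theta^{-1}(a))$. The characteristic
function of a subset $Z$ is $\one_Z$.

\subsection{}\label{sub:summand}
We omit Tate twists. We use the following consequences of the projective bundle
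and blow-up formulas for smooth varieties \cite{Ful}. If $T'\to T$ is a
projective bundle, or the blow-up of a smooth center $\Gamma$, then $\CH^i(T)$
is a direct summand of $\CH^i(T')$. In the second case, if $\Gamma$ has
codimension at least two, then $\CH^i(\Gamma)$ is a direct summand of
$\CH^{i+1}(T')$. The same holds for $\ell$-adic cohomology, with a shift by two
in place of the shift by one.

\section{Translation actions}\label{sec:trans}

In this section, we reduce the construction of a crepant resolution to a problem
about ideals on an affine space.

\subsection{}
Let $A$ and $B$ be finite-dimensional vector spaces and $G\subset\Hom(A,B)$ a
finite additive subgroup. It acts faithfully on $V:=A\oplus B$ by
\[
g(a,b)=(a,\,b+ga).
\]
The action has determinant one. The fixed locus of $g$ has codimension equal to
the rank of $g$.

Given a dominant morphism $f\colon T\to A$ from a smooth irreducible variety,
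$G$ acts on $T\times B$ by $g(t,b)=(t,b+gf(t))$.

\begin{defn}
We say that $T$ is \emph{adapted} to $G$, with \emph{Jacobian divisor} $D$, if
$T$ is covered by affine open sets $U$ with the following property. There is a
$U$-isomorphism $(U\times B)/G\cong U\times\Aff^{\dim B}$, and the Jacobian
determinant of $U\times B\to U\times\Aff^{\dim B}$ is a function on $U$ with
divisor $D|_U$.
\end{defn}

\begin{prop}\label{prop:criterion}
Suppose that every nonzero $g\in G$ has rank at least two, that $T\to A$ is
projective and birational, and that $T$ is adapted to $G$ with Jacobian divisor
$K_{T/A}$. Then $Y:=(T\times B)/G$ is a projective crepant resolution of $V/G$.
The morphism $Y\to T$ is a Zariski locally trivial affine space bundle with a
section.
\end{prop}

\begin{proof}
Local triviality holds by definition, so $Y$ is smooth. The image of
$T\times\{0\}$ is a section. The morphism $Y\to V/G$ is birational. It is
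projective because $Y$ is finite over $T\times_A(V/G)$.

The map $V\to V/G$ is \'etale in codimension one, so the invariant volume form
$\eta$ of $V$ generates the canonical sheaf of $V/G$. Let $\eta_Y$ be a local
generator of the canonical sheaf of $Y$. On $T\times B$, both $\eta$ and
$\eta_Y$ have divisor $K_{T/A}\times B$. Hence $\eta/\eta_Y$ becomes a unit on a
finite cover, and so it is a unit. This proves crepancy.
\end{proof}

The next lemma is the usual Artin--Schreier computation.

\begin{lem}\label{lem:AS}
Let $U$ be a smooth irreducible affine variety. Let a generator of $\ZZ/p$ act on
$U\times\Aff^n$ by $b\mapsto b+\delta x$, where $0\ne\delta\in\cO(U)$,
$x\in\cO(U)^n$ and $x_1$ is a unit. Then the invariant ring is
$\cO(U)[u_1,\dots,u_n]$, where
\[
u_1=(b_1/x_1)^p-\delta^{c}\,b_1/x_1,\qquad u_i=b_i-x_ib_1/x_1\quad(i\ge2).
\]
The map $b\mapsto u$ is additive, and its Jacobian determinant is $\delta^c$
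times a unit.
\end{lem}

\begin{proof}
The $u_i$ are invariant, and $\cO(U)[b]$ is free of rank $p$ over the normal
ring $\cO(U)[u]$. Hence the latter is the whole invariant ring. The last
assertion is read off from the formulas.
\end{proof}

\subsection{}\label{sub:blocks}
We use two kinds of triples $(A,B,G)$, called \emph{blocks}. In both, $B=k^p$.
\begin{itemize}
\item \emph{Type I.} Here $A=k^p$ and $G=\FF_p\cdot\mathrm{id}$. Thus
$\dim A=c+1$.
\item \emph{Type II.} Here $A=\{(x,y)\in k^p\oplus k^p\mid x_1+y_2=0\}$, and
$G\cong(\ZZ/p)^2$ is generated by $g_1(x,y)=x$ and $g_2(x,y)=y$. Thus
$\dim A=2c+1$.
\end{itemize}
In both cases every nonzero element of $G$ is a surjection $A\to B$.

For a block of type II, let $Z\subset\PP(A)$ be the scheme-theoretic intersection
of $\PP(A)$ with the Segre variety
$\PP^1\times\PP^c=\{[\lambda_0v:\lambda_1v]\}$. It is the divisor
$\lambda_0v_1+\lambda_1v_2=0$ in $\PP^1\times\PP^c$. So $Z$ is a
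$\PP^{c-1}$-bundle over $\PP^1$, and it is smooth of codimension $c$ in
$\PP(A)$. Let $R\subset Z$ be the preimage of $\PP^1(\FF_p)$, a smooth divisor.

For either type, let $\widetilde A$ be the blow-up of $A$ at the origin. It is the
total space of $\cO_{\PP(A)}(-1)$, and we denote its zero section by $O$. For
type II, let $\widetilde Z\supset\widetilde R$ be the preimages of $Z\supset R$ in
$\widetilde A$, and let $\cI\subset\cO_{\widetilde A}$ be the ideal of the closed
subscheme given by the divisor $\widetilde R+cO|_{\widetilde Z}$ on
$\widetilde Z$.

\begin{lem}\label{lem:blocks}
Let $f\colon T\to\widetilde A$ be a dominant morphism from a smooth irreducible
variety.
\begin{enumerate}
\item For a block of type I, $T$ is adapted, with Jacobian divisor $cf^*O$.
\item For a block of type II, suppose that $\cI\cdot\cO_T=\cO_T(-D)$ for a
divisor $D$. Then $T$ is adapted, with Jacobian divisor $2cf^*O+cD$.
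\end{enumerate}
\end{lem}

\begin{proof}
Locally on $\widetilde A$, the map to $A$ is $s$ times a nowhere vanishing
vector, where $s$ is an equation of $O$. Thus (1) is Lemma \ref{lem:AS}.

In case (2), write the map as $s\cdot(x,y)$. After shrinking, one of the entries
of $(x,y)$ is a unit. The situation is symmetric in $g_1,g_2$ and in the
coordinates of $B$ as far as the following computation is concerned, so we
suppose that this entry is $x_1$. Put
\[
\lambda:=y_1/x_1,\qquad z_i:=y_i-\lambda x_i\quad(2\le i\le p).
\]
Then $\widetilde Z$ is defined by the $z_i$, and $\widetilde R$ is defined in
$\widetilde Z$ by $\lambda^p-\lambda$. Hence
\[
\cI=\bigl(s^c(\lambda^p-\lambda),z_2,\dots,z_p\bigr).
\]
We pull back to $T$ and divide by $g_1$, using Lemma \ref{lem:AS} with
$\delta=s$. Since the quotient map is additive, $g_2$ acts on the quotient as
the translation by
\[
s\cdot\bigl(s^c(\lambda^p-\lambda),z_2,\dots,z_p\bigr).
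\]
By assumption, locally on $T$ one entry of this vector divides all the others
and has divisor $f^*O+D$. A second application of Lemma \ref{lem:AS} finishes
the proof.
\end{proof}

\section{Principalization}\label{sec:princ}

We have to principalize several ideals of the above form at once. They are not
transversal to each other, because they involve a common divisor.

\subsection{}
\begin{defn}
A \emph{configuration} on a smooth variety $T$ consists of finitely many smooth
divisors $\Delta_i$ and, for each $\alpha$ in a finite set, of
\begin{itemize}
\item a smooth closed subvariety $Z_\alpha\subset T$ of codimension $c$,
\item a smooth divisor $R_\alpha\subset Z_\alpha$, and
\item integers $m_{\alpha,i}\ge0$.
\end{itemize}
We impose the following condition at each closed point $t$. Take an equation of
each $\Delta_i\ni t$, take $c$ equations of each $Z_\alpha\ni t$, and take a
function defining $R_\alpha$ in $Z_\alpha$ for each $R_\alpha\ni t$. Then these
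functions together are part of a regular system of parameters at $t$.

We denote by $\cI_\alpha\subset\cO_T$ the ideal of the divisor
$R_\alpha+\sum_im_{\alpha,i}\Delta_i|_{Z_\alpha}$ on $Z_\alpha$. The
\emph{weight} of the configuration is the constructible function
\[
\theta(t):=\int\prod_{\alpha:\,t\in Z_\alpha}
\Bigl(1+c\,\one_{R_\alpha}(t)+c\sum_im_{\alpha,i}\xi_i\Bigr)
\prod_ie^{-\xi_i}\,d\xi_i,
\]
where $i$ runs over the indices with $t\in\Delta_i$ and each $\xi_i$ runs over
$\RR_{\ge0}$.
\end{defn}

The weight plays the role of the local factor in the topological zeta function
of Denef and Loeser \cite{DL92} and in Batyrev's stringy Euler number.

\subsection{}
Fix an index $\beta$. An \emph{elementary blow-up} for $\beta$ is the blow-up
$T'\to T$ of one of the following centers $\Gamma$, of codimension $c+1$:
\begin{enumerate}
\item[(a)] $\Gamma=R_\beta$;
\item[(b)] $\Gamma=\Delta_j\cap Z_\beta$, where $m_{\beta,j}>0$.
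\end{enumerate}
The center is allowed to be empty. Let $F$ be the exceptional divisor. On $T'$ we
take as divisors the strict transforms $\Delta_i'$, together with $F$. For
$\alpha\ne\beta$, we let $Z'_\alpha$ and $R'_\alpha$ be the preimages of
$Z_\alpha$ and $R_\alpha$. We let $Z'_\beta$ be the strict transform of
$Z_\beta$. It maps isomorphically onto $Z_\beta$, and $F\cap Z'_\beta$
corresponds to $\Gamma$.

In case (a), we put $R'_\beta=\emptyset$ and $m'_{\alpha,F}=0$ for all $\alpha$.
In case (b), $R'_\beta$ is the copy of $R_\beta$ in $Z'_\beta$, and we put
\[
m'_{\alpha,F}=m_{\alpha,j}\quad(\alpha\ne\beta),\qquad
m'_{\beta,F}=m_{\beta,j}-1,\qquad m'_{\beta,j}=0.
\]
In both cases the other multiplicities are unchanged.

\begin{lem}\label{lem:elementary}
These data form a configuration on $T'$. We have $K_{T'/T}=cF$,
\[
\cI_\beta\cdot\cO_{T'}=\cI'_\beta\cdot\cO_{T'}(-F),\qquad
\cI_\alpha\cdot\cO_{T'}=\cI'_\alpha\quad(\alpha\ne\beta),
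\]
and $\int_{T'}\theta'\,d\chi=\int_T\theta\,d\chi$.
\end{lem}

\begin{proof}
Take parameters at $t\in\Gamma$ as in the definition. Then
$Z_\beta=\{z_1=\dots=z_c=0\}$, the center is $\Gamma=Z_\beta\cap\{x=0\}$ for
another parameter $x$, and $\cI_\beta=(z_1,\dots,z_c,x\mu)$ for a monomial $\mu$
not involving the $z_i$. The parameters other than $x$ and the $z_i$ remain
parameters on $T'$.

In the chart $z_i=xz_i'$, we have $F=\{x=0\}$ and $Z'_\beta=\{z'=0\}$, and
$\cI_\beta$ becomes $x\cdot(z'_1,\dots,z'_c,\mu)$. In the chart where $F$ is
defined by $z_i$, we have $x=z_ix'$. This chart misses $Z'_\beta$, and there
$\cI_\beta$ becomes $(z_i)$. These formulas give all the assertions but the last.

For the last one, we check that the integral of $\theta'$ over the fiber $\PP^c$
above $t\in\Gamma$ is $\theta(t)$. This suffices, because the pieces of the fiber
used below form Zariski locally trivial families. Write $L$ for the factor of
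index $\beta$ in the integrand of $\theta(t)$, and $P$ for the product of the
other factors. The fiber meets $Z'_\beta$ in one point.

In case (a), the integrand is $(L-c)P$ at that point. It is $P$ on the
complement, which has Euler characteristic $c$. The total is $LP$.

In case (b), the fiber meets $\Delta'_j$ in a hyperplane missing $Z'_\beta$. The
complement of the point and the hyperplane is $\Aff^c\setminus\{0\}$ and
contributes nothing. At the point, the variable of $F$ takes the place of
$\xi_j$, and the integrand is $(L-c\xi_j)P$. On the hyperplane, the integrand is
$P$ with $\xi_j$ replaced by the sum of the variables of $F$ and $\Delta'_j$.
We have
\[
\iint P(\xi+\xi')e^{-\xi-\xi'}\,d\xi\,d\xi'
=\int\xi_jP(\xi_j)e^{-\xi_j}\,d\xi_j,
\]
and the hyperplane has Euler characteristic $c$. So it contributes $c\xi_jP$,
and the total is again $LP$.
\end{proof}

\begin{prop}\label{prop:princ}
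Given a configuration on $T_0$ with weight $\theta$, there is a sequence of
elementary blow-ups $T\to T_0$ such that $\cI_\alpha\cdot\cO_T=\cO_T(-D_\alpha)$
for divisors $D_\alpha$, and
\[
K_{T/T_0}=c\sum_\alpha D_\alpha,\qquad\chi(T)=\int_{T_0}\theta\,d\chi.
\]
One may treat the indices one after another, and for each index perform the
available elementary blow-ups in any order.
\end{prop}

\begin{proof}
Let $n(\beta)$ be $\sum_im_{\beta,i}$, increased by one if
$R_\beta\ne\emptyset$. As long as $n(\beta)>0$, an elementary blow-up for $\beta$
lowers it by one; here we use (a) only when $R_\beta\neq\emptyset$. An index
$\alpha$ with $n(\alpha)=0$ keeps this property. So we reach a configuration
with all $n(\alpha)=0$. Its ideals are trivial and its weight is $1$. Now apply
Lemma \ref{lem:elementary} at each step.
\end{proof}

\section{Crepant resolutions}\label{sec:constr}

We combine $r$ blocks by taking their direct sum and cutting the base by $r-1$
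general hyperplanes.

\subsection{}
Let $(A_\alpha,B_\alpha,G_\alpha)$, $1\le\alpha\le r$, be blocks, with
$n_\alpha:=\dim A_\alpha$. Put
\[
\bA:=\bigoplus_\alpha A_\alpha,\qquad B:=\bigoplus_\alpha B_\alpha,\qquad
G:=\prod_\alpha G_\alpha.
\]
Let $A\subset\bA$ be a general linear subspace of codimension $r-1$. Then
\begin{equation}\label{eq:tight}
\dim A-1=\sum_\alpha(n_\alpha-1).
\end{equation}
Since $\dim A\ge n_\alpha$, each projection $A\to A_\alpha$ is surjective. Hence
$G$ embeds in $\Hom(A,B)$, and its nonzero elements have rank at least $p$. We
obtain a faithful representation $V:=A\oplus B$ of $G$ without
pseudo-reflections.

\subsection{}
Let $\cO_\alpha(-1)$ be the pull-back to $\prod_\alpha\PP(A_\alpha)$ of the
tautological bundle of the $\alpha$-th factor, and let
\[
\bW:=\PP\Bigl(\bigoplus_\alpha\cO_\alpha(-1)\Bigr)
=\bigl\{([a],l_1,\dots,l_r)\mid a_\alpha\in l_\alpha\text{ for all }\alpha\bigr\}
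\subset\PP(\bA)\times\prod_\alpha\PP(A_\alpha).
\]
Let $W\subset\bW$ be the scheme-theoretic preimage of $\PP(A)$. On $\bW$ we have
the divisors $E_\alpha:=\{a_\alpha=0\}$. For each block of type II we also have
the subvarieties $Z_\alpha:=\{l_\alpha\in Z\}$ and
$R_\alpha:=\{l_\alpha\in R\}$. We use the same letters for their preimages in
$W$ and in the line bundle $T_0$ defined below.

\begin{lem}\label{lem:transversal}
At each closed point of $W$, the $r-1$ equations of $W$, together with equations
of those $E_\alpha$, $Z_\alpha$ and $R_\alpha\subset Z_\alpha$ which contain the
point, are part of a regular system of parameters of $\bW$.
\end{lem}

\begin{proof}
Without the equations of $W$ this is clear, since $\bW$ is a split projective
bundle over a product. It remains to see that the equations of $W$ have
independent differentials on each stratum of $\bW$ defined by the $E_\alpha$,
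$Z_\alpha$ and $R_\alpha$.

Such a stratum is given by a set $J$ of indices and by smooth locally closed
subsets $\Sigma_\alpha\subset\PP(A_\alpha)$. It consists of the points such that
$l_\alpha\in\Sigma_\alpha$ for all $\alpha$, and $a_\alpha=0$ exactly when
$\alpha\in J$. So it is the product of $\prod_{\alpha\in J}\Sigma_\alpha$ with a
smooth locally closed subvariety of $\PP(\bA)$, and its map to $\PP(\bA)$ is the
projection. By Bertini's theorem for subvarieties of projective space, which
holds in every characteristic, $\PP(A)$ is transversal to these finitely many
subvarieties.
\end{proof}

In particular, $W$ is smooth and the complement of $\bigcup E_\alpha$ is dense in
it. On this complement, $W\to\PP(A)$ is an open immersion. Let $T_0$ be the total
space of the pull-back of $\cO_{\PP(A)}(-1)$ to $W$, and let $S\cong W$ be its
zero section. Then $T_0\to A$ is projective and birational. It lifts to dominant
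morphisms $T_0\to\widetilde A_\alpha$, and the zero section of
$\widetilde A_\alpha$ pulls back to $S+E_\alpha$.

The map $T_0\to A$ is an isomorphism onto its image away from $S$ and the
$E_\alpha$. At the generic point of $S$, it is the blow-up of the origin. At a
generic point of $E_\alpha$, it is the blow-up of the kernel of $A\to A_\alpha$.
By \eqref{eq:tight},
\begin{equation}\label{eq:KT0}
K_{T_0/A}=(\dim A-1)S+\sum_\alpha(n_\alpha-1)E_\alpha
=\sum_\alpha(n_\alpha-1)(S+E_\alpha).
\end{equation}

\subsection{}
By Lemma \ref{lem:transversal}, we obtain a configuration on $T_0$ as follows.
The divisors are $S,E_1,\dots,E_r$. For each block $\alpha$ of type II we take
$Z_\alpha\supset R_\alpha$, with multiplicity $c$ for $S$ and for $E_\alpha$, and
multiplicity $0$ for the other divisors. Its ideal $\cI_\alpha$ is the pull-back
of the ideal $\cI$ of section \ref{sub:blocks}. Let $T\to T_0$ be given by
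Proposition \ref{prop:princ}.

\begin{thm}\label{thm:resolution}
The variety $Y:=(T\times B)/G$ is a projective crepant resolution of $V/G$. It is
a Zariski locally trivial affine space bundle over $T$ with a section.
\end{thm}

\begin{proof}
By Lemma \ref{lem:blocks}, $T$ is adapted to each $G_\alpha$. Recall that
$n_\alpha-1$ is $c$ for type I and $2c$ for type II. So the Jacobian divisor of
$G_\alpha$ is the pull-back of $(n_\alpha-1)(S+E_\alpha)$, plus $cD_\alpha$ in
the case of type II.

The fiber product over $T$ of the quotients $(T\times B_\alpha)/G_\alpha$ is
smooth, and $T\times B$ is finite of degree $\sharp G$ over it. Hence it is $Y$.
Therefore $T$ is adapted to $G$, and its Jacobian divisor is the sum of those of
the $G_\alpha$. By \eqref{eq:KT0} and Proposition \ref{prop:princ}, this sum is
$K_{T/A}$. Proposition \ref{prop:criterion} now applies.
\end{proof}

\section{Euler characteristics}\label{sec:euler}

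In this section, we express $\chi(Y)$ by Laurent polynomials in one variable.

\subsection{}
For a smooth closed subvariety $X$ of a projective space with hyperplane class
$H$, put
\[
\chi_i(X):=\int_Xc(T_X)\Bigl(\frac H{1+H}\Bigr)^i,\qquad
\psi_X(w):=\chi(X)\,w+(w-1)^2\sum_{i\ge1}\chi_i(X)w^{i-1},
\]
where $c(T_X)$ is the total Chern class. The number $\chi_i(X)$ is the Euler
characteristic of a section by $i$ general hyperplanes. We define a linear form
$\Phi$ on $\CC[w^{\pm1}]$ by $\Phi(w^n):=\max\{n+1,0\}$. Equivalently,
\begin{equation}\label{eq:Phi}
\Phi(F)=\frac1{2\pi\sqrt{-1}}\oint_{|w|=2}F(w)\frac{w\,dw}{(w-1)^2}.
\end{equation}

The next lemma is a form of the known relation between Chern classes and general
linear sections; compare Aluffi \cite{Alu}.

\begin{lem}\label{lem:sections}
For each $\alpha$, let $X_\alpha$ be $\PP(A_\alpha)$ or, for a block of type II,
one of $\PP(A_\alpha)$, $Z$ and $R$. Let $J$ be a set of indices. Then the
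subvariety of $W$ defined by $l_\alpha\in X_\alpha$ for all $\alpha$ and by
$a_\alpha=0$ for $\alpha\in J$ has Euler characteristic
\[
\Phi\Bigl(w^{-r}\prod_{\alpha\notin J}\psi_{X_\alpha}(w)
\prod_{\alpha\in J}\chi(X_\alpha)\Bigr).
\]
\end{lem}

\begin{proof}
Let $h$ and $h_\alpha$ be the hyperplane classes of $\PP(\bA)$ and
$\PP(A_\alpha)$. By Lemma \ref{lem:transversal}, the subvariety is a transversal
intersection of $r-1$ divisors of class $h$ in the bundle
$\PP(\bigoplus_{\alpha\notin J}\cO_\alpha(-1))$ over $\prod X_\alpha$. Its Euler
characteristic is therefore the degree on this bundle of
\[
\Bigl(\frac h{1+h}\Bigr)^{r-1}\prod_\alpha c(T_{X_\alpha})
\prod_{\alpha\notin J}(1+h-h_\alpha).
\]
The push-forward to $\prod X_\alpha$ of a series $P(h)$ is the coefficient of
$h^{-1}$ in $P(h)/\prod_{\alpha\notin J}(h-h_\alpha)$, the $h_\alpha$ being
nilpotent. With $w:=1+1/h$ we have
\[
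\frac{1+h-H}{h-H}
=w+(w-1)^2\sum_{i\ge1}w^{i-1}\Bigl(\frac H{1+H}\Bigr)^i.
\]
So the Euler characteristic is the coefficient of $h^{-1}$ in
\[
w^{1-r}\prod_{\alpha\notin J}\psi_{X_\alpha}(w)
\prod_{\alpha\in J}\chi(X_\alpha).
\]
Finally, the coefficient of $h^{-1}$ in the expansion of $w^{n+1}$ at $h=0$ is
$\max\{n+1,0\}$.
\end{proof}

\begin{lem}\label{lem:scroll}
For the scroll $Z$ of a block of type II,
\begin{align*}
\psi_Z(w)&=2(w^c+c-1)+p(w-1)^2w^{c-1}\\
&=2(c-1)+w^c\bigl(p(w+w^{-1})-2c\bigr).
\end{align*}
\end{lem}

\begin{proof}
For $i<c$, the intersection of $i+1$ general divisors of bidegree $(1,1)$ in
$\PP^1\times\PP^c$ is a $\PP^{c-i-1}$-bundle over $\PP^1$. Indeed, the
$(i+1)\times(c+1)$ matrices of less than full rank have codimension at least
two. Hence $\chi_i(Z)=2(c-i)=2\chi_i(\PP^{c-1})$ for $i<c$. Moreover
$\chi_c(Z)=\deg Z=p$. The first formula now follows from
$\psi_{\PP^{c-1}}=w^c+c-1$, and the second is a rearrangement.
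\end{proof}

\subsection{}
Let $V_m$ and $Y_m$ be the representation and the resolution obtained from $m$
blocks of type II and no block of type I. Put
\[
F_0:=\frac{\psi_{\PP^{2c}}+c\,\psi_R+c^2\chi(Z)}w,\qquad
F_1:=\frac{c^2\psi_Z}w.
\]

\begin{prop}\label{prop:euler}
We have
\[
\chi(Y_m)=\sum_{i=0}^m\frac{m!}{(m-i)!}\,\Phi\bigl(F_0^{m-i}F_1^i\bigr).
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:resolution} and Proposition \ref{prop:princ}, we have
$\chi(Y_m)=\chi(T)=\int_{T_0}\theta\,d\chi$. The weight is constant on the fibers
of the $\GG_m$-bundle $T_0\setminus S\to W$, so only $S\cong W$ contributes.

On $S$, let $\sigma$ be the variable attached to the divisor $S$. The variable
attached to $E_\alpha$ occurs only in the factor of index $\alpha$, and it occurs
linearly, so integration replaces it with $1$. Thus
\[
\theta|_S=\int_0^\infty\prod_{\alpha=1}^m
\bigl(1+c\,\one_{R_\alpha}+c^2\one_{Z_\alpha\cap E_\alpha}
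+c^2\sigma\one_{Z_\alpha}\bigr)e^{-\sigma}\,d\sigma.
\]
We expand the product and apply Lemma \ref{lem:sections} to each term. This
gives
\[
\chi(Y_m)=\int_0^\infty\Phi\bigl((F_0+\sigma F_1)^m\bigr)e^{-\sigma}\,d\sigma,
\]
which is the stated sum.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{}
We first prove Theorem \ref{thm:main}(1). Take two blocks of type II, numbered
$1$ and $2$, and $j:=2p-3$ blocks of type I. Then $r=2p-1$,
$G=(\ZZ/p)^{2p+1}$ and $\dim A=\dim B=p(2p-1)$. Since $A$ is general, the space
$\Lambda:=A\cap(A_1\oplus A_2)$ has dimension $2p$.

Let $Q:=Z_1\cap Z_2\subset W$. Then
\[
Q\cap\bigcap_{\alpha>2}E_\alpha=C\times(\PP^c)^j,\qquad
C:=\{([a],l_1,l_2)\in\PP(\Lambda)\times Z\times Z\mid a_1\in l_1,\ a_2\in l_2\}.
\]

\begin{lem}
The variety $C$ is a smooth connected projective curve of genus $(p-1)^2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:transversal}, $C$ is smooth of pure dimension
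\[
c(4+j)-2c-j-cj=1,
\]
and its subset $\{a_1=0\}$ is finite. On that subset $l_1$ can move freely in
$Z$, so the subset is empty. The same applies to $\{a_2=0\}$.

Hence the points of $C$ correspond to the triples
$([a],\lambda,\mu)\in\PP(\Lambda)\times\PP^1\times\PP^1$ with
\[
\lambda_1x=\lambda_0y,\qquad\mu_1x'=\mu_0y',
\]
where $a_1=(x,y)$ and $a_2=(x',y')$. These are $2p$ linear equations on
$\Lambda$. So the image of $C\to\PP^1\times\PP^1$ is the zero set of a
determinant of bidegree $(p,p)$, which is nonempty and connected, and the fibers
are projective spaces. Thus $C$ is nonempty and connected.

By Lemma \ref{lem:scroll}, $\psi_Z=pw^{c+1}-2cw^c+\cdots$, where the dots are
terms of lower degree. Since $r=2c+1$, Lemma \ref{lem:sections} gives
\[
\chi(C)=\Phi(w^{-r}\psi_Z^2)=2p^2-4pc=2-2(p-1)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We argue with Chow groups; the argument for cohomology is the same.

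Let $\iota\colon C\times(\PP^c)^j\to Q$ be the inclusion and $\pi$ the projection
to $C$. The normal bundle of $\iota$ is the sum of the $\cO(E_\alpha)$,
$\alpha>2$. These have classes $h-h_\alpha$, and $h$ is pulled back from $C$. By
the self-intersection formula, for $\gamma\in\CH^1(C)$,
\[
\pi_*\Bigl(\iota^*\iota_*\pi^*\gamma\cdot\prod_{\alpha>2}h_\alpha^{c-1}\Bigr)
=\pi_*\Bigl(\pi^*\gamma\cdot\prod_{\alpha>2}(h-h_\alpha)h_\alpha^{c-1}\Bigr)
=(-1)^j\gamma.
\]
Hence $\Pic(C)$ is a direct summand of $\CH^{j+1}(Q)$.

We now choose the order of the blow-ups in Proposition \ref{prop:princ}. For the
index $1$, we first blow up $R_1$. Then we perform the $c$ blow-ups arising from
$E_1$, and finally the $c$ blow-ups arising from $S$. Each center in the last
group maps isomorphically onto $Z_1\cap S\subset T_0$. So the last exceptional
divisor $F$ is a $\PP^c$-bundle over $Z_1\cap S$. Its multiplicity for the index
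$2$ is that of $S$, namely $c>0$.

As the first center $\Gamma$ for the index $2$, we take the intersection of $F$
with the preimage of $Z_2$. It is a $\PP^c$-bundle over $Z_1\cap Z_2\cap S\cong
Q$. By section \ref{sub:summand}, $\CH^{j+1}(Q)$ is a direct summand of
$\CH^{j+1}(\Gamma)$, and hence of $\CH^{j+2}(T)$. Since $Y\to T$ has a section,
the last group is a direct summand of $\CH^{j+2}(Y)=\CH^{2p-1}(Y)$. In
cohomology, the degree is $1+2j+2=4p-3$.
\end{proof}

\subsection{}
For the second part of the theorem we need two properties of $F_1$. By Lemma
\ref{lem:scroll}, $F_1$ has a simple pole at $0$ and a pole at $\infty$, and
$F_1(1)=2c^3$.

\begin{lem}\label{lem:F1}
\begin{enumerate}
\item We have $F_1'(w)<0$ for $0<w<1$.
\item There is $\zeta\in\CC$ with $|\zeta|=1$ such that
$|F_1(\tau\zeta)|>F_1(1)$ for all $\tau>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<w<1$ we have $1-w^c\ge c(1-w)w^{c-1}$. Therefore
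\begin{align*}
c^{-2}w^2F_1'(w)&=-2(c-1)(1-w^c)+p(1-w)w^{c-1}(c-2-cw)\\
&\le(1-w)w^{c-1}(-c^2+c-2)<0.
\end{align*}

For (2), choose $\zeta$ with $\zeta^c=-1$ and $\operatorname{Re}\zeta\le0$. We
take $\zeta=-1$ if $p=2$, and $\zeta=-\exp(\pi\sqrt{-1}/c)$ otherwise. Then
\begin{align*}
\operatorname{Re}\psi_Z(\tau\zeta)
&=2(c-1)+\tau^c\bigl(2c-p(\tau+\tau^{-1})\operatorname{Re}\zeta\bigr)\\
&>2(c-1)+2\tau^c\ \ge\ 2c\tau.
\end{align*}
The last step is the inequality of arithmetic and geometric means. Multiplying by
$c^2/\tau$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The representation $V_m$ has dimension $1+2cm+pm$, as stated. Put
\[
\mathcal E(x):=1+\sum_{m\ge1}\chi(Y_m)\frac{x^m}{m!},\qquad\rho_1:=1/F_1(1).
\]
By Proposition \ref{prop:euler} and \eqref{eq:Phi}, for small $x$,
\[
\mathcal E(x)=\frac1{2\pi\sqrt{-1}}\oint_{|w|=2}
\frac{e^{xF_0(w)}}{1-xF_1(w)}\,\frac{w\,dw}{(w-1)^2}.
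\]
Let $\omega(x)$ be the germ at $0$ of the inverse function of $1/F_1$, with
$\omega(0)=0$. For small $x\ne0$, the singularities of the integrand inside the
contour are $0$, $1$ and $\omega(x)$. Hence $\mathcal E=\mathcal H+\mathcal J$,
where $\mathcal H$ is the sum of the residues at $0$ and $1$, and
\[
\mathcal J(x)=-\frac{\omega\,e^{xF_0(\omega)}}{x\,F_1'(\omega)\,(\omega-1)^2},
\qquad\omega=\omega(x).
\]
The function $\mathcal H$ is holomorphic on $0<|x|<\rho_1$, because for such $x$
the roots of $xF_1(w)=1$ stay away from $0$ and $1$, locally uniformly in $x$.

By Lemma \ref{lem:F1}(1), $\omega$ continues analytically along the interval
$(0,\rho_1)$, with values in $(0,1)$ and with $F_1'(\omega)\ne0$. So
$\mathcal E$ continues analytically along this interval.

We claim that the radius of convergence $\rho$ of $\omega$ is less than $\rho_1$.
Suppose otherwise. By Lemma \ref{lem:F1}(2), the function
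$\tau\mapsto\omega(1/F_1(\tau\zeta))$ is then real analytic on $(0,\infty)$. It
equals $\tau\zeta$ for small $\tau$, hence for all $\tau$. But it tends to
$\omega(0)=0$ as $\tau\to\infty$. This contradiction proves the claim.

Let $x_0$ be a singular point of $\omega$ with $|x_0|=\rho$. As $x$ tends radially
to $x_0$, the root $\omega(x)$ tends to a root $w_0$ of $x_0F_1(w)=1$. This root
is finite and different from $0$ and $1$. It is a multiple root, since otherwise
$\omega$ would extend across $x_0$. So $F_1'(w_0)=0$ and
$\mathcal J(x)\to\infty$. It follows that the radius of convergence $\rho_2$ of
$\mathcal E$ satisfies $0<\rho_2\le\rho<\rho_1$.

Suppose now that $\chi(Y_m)\ge-N$ for all $m$, for some $N\ge0$. Then the series
$\mathcal E(x)+Ne^x$ has nonnegative coefficients and radius of convergence
$\rho_2$. Pringsheim's theorem \cite[Theorem IV.6]{FS} says that such a series is
singular at the positive real point $\rho_2$. This contradicts the continuation
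along $(0,\rho_1)$. Hence $\chi(Y_m)$ is not bounded below.
\end{proof}

\section{Derived categories and mass formulas}\label{sec:cor}

\subsection{}
\begin{proof}[Proof of Corollary \ref{cor:derived}]
For a smooth variety $Y$, the natural map from $\CH^i(Y)$ to the $i$-th graded
piece of the filtration of $K_0(Y)$ by codimension has kernel killed by $(i-1)!$
\cite[Example 15.3.6]{Ful}. The group $\Pic^0(C)\subset\CH^{2p-1}(Y)$ is
divisible and has elements of arbitrarily large order. Its image is therefore a
nonzero divisible subquotient of $K_0(Y)$, and $K_0(Y)$ is not finitely
generated.

On the other hand, by homotopy invariance \cite{Tho}, the Grothendieck group of
$D^b([V'/H])$ is that of the finite-dimensional $kH$-modules, which is finitely
generated. Passing to a Verdier quotient replaces the Grothendieck group with a
quotient, and passing to an admissible subcategory replaces it with a direct
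summand. Both operations preserve finite generation.
\end{proof}

\begin{rem}
The corollary does not exclude weaker statements, for instance that $D^b(Y)$ is
the idempotent completion of a quotient of $D^b([V/G])$.
\end{rem}

\subsection{}
Finally let $k=\overline{\FF}_p$. Each representation $V$ and resolution $Y$ of
section \ref{sec:constr} is then defined, together with all the blow-ups, over
some finite field $\FF_q$. For $K_n:=\FF_{q^n}((t))$, consider the total mass
\[
\mathrm{Mass}(n):=\sum_M\frac{q^{-n\bv_V(M)}}{\sharp\Aut^G(M/K_n)},
\]
where $M$ runs over the isomorphism classes of $G$-\'etale $K_n$-algebras. In
Bhargava's formula, the corresponding quantity is a polynomial in $q^{-n}$ with
nonnegative coefficients, and their sum is the number of conjugacy classes.

\begin{cor}\label{cor:mass}
There are finitely many distinct Weil numbers $\gamma_i$ and nonzero integers
$e_i$ such that
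\[
\mathrm{Mass}(n)=\sum_ie_i\gamma_i^{-n}\quad(n\ge1),\qquad\sum_ie_i=\chi(Y).
\]
The integer $e_i$ is negative exactly when $\gamma_i$ has odd weight. For the
representation of Theorem \ref{thm:main}(1), some $\gamma_i$ has weight $4p-3$,
so that $\mathrm{Mass}(n)$ is not a Laurent polynomial in $q^n$. For infinitely
many of the representations $V_m$, the sum of the $e_i$ is negative.
\end{cor}

\begin{proof}
We apply \eqref{eq:mass} over $K_n$. With the trace formula and Poincar\'e
duality, it gives
\[
\mathrm{Mass}(n)=q^{-n\dim V}\sharp Y(\FF_{q^n})
=\sum_d(-1)^d\operatorname{Tr}\bigl(\mathrm{Frob}^{-n}\mid H^d(Y,\QQ_\ell)\bigr),
\]
where $\mathrm{Frob}$ is the geometric Frobenius.

The affine space bundle $Y\to T$ induces an isomorphism on cohomology. The proper
morphism $T\to A$ is equivariant for the scaling action of $\GG_m$, which
contracts $A$ to the origin. Hence $T$ has the same cohomology as its fiber over
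the origin. Since $T$ is smooth and this fiber is proper, Deligne's estimates
show that $H^d(T,\QQ_\ell)$ is pure of weight $d$; this argument is Springer's
\cite{Spr}. So there is no cancellation between different degrees, and the
assertions follow from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{BKR01}

\bibitem[Alu13]{Alu}
P. Aluffi, \emph{Euler characteristics of general linear sections and polynomial
Chern classes}, Rend. Circ. Mat. Palermo 62 (2013).

\bibitem[Bat99]{Bat}
V. V. Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of
log-terminal pairs}, J. Eur. Math. Soc. 1 (1999).

\bibitem[Bha07]{Bha}
M. Bhargava, \emph{Mass formulae for extensions of local fields, and conjectures
on the density of number field discriminants}, Int. Math. Res. Not. (2007).

\bibitem[BKR01]{BKR}
T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an
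equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[DL92]{DL92}
J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions
z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. 5 (1992).

\bibitem[DL02]{DL02}
J. Denef and F. Loeser, \emph{Motivic integration, quotient singularities and the
McKay correspondence}, Compositio Math. 131 (2002).

\bibitem[Fan23]{Fan23}
L. Fan, \emph{Crepant resolution of $\Aff^4/A_4$ in characteristic $2$}, Proc.
Japan Acad. Ser. A 99 (2023).

\bibitem[Fan24]{Fan24}
L. Fan, \emph{Euler characteristic of crepant resolutions of specific modular
quotient singularities}, preprint (2024).

\bibitem[FS09]{FS}
P. Flajolet and R. Sedgewick, \emph{Analytic combinatorics}, Cambridge Univ.
Press, 2009.

\bibitem[Ful98]{Ful}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[SU26]{SU}
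M. Satriano and J. Usatine, \emph{McKay correspondence for linearly reductive
finite group schemes in positive characteristic}, arXiv:2608.05020.

\bibitem[Spr84]{Spr}
T. A. Springer, \emph{A purity result for fixed point varieties in flag
manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

\bibitem[TY26]{TY}
J. Tavernier and T. Yasuda, \emph{The McKay correspondence and local heights for
wild-by-tame split metacyclic groups}, arXiv:2605.04697.

\bibitem[Tho87]{Tho}
R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in:
Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton
Univ. Press, 1987.

\bibitem[Yam21]{Yam}
T. Yamamoto, \emph{Crepant resolutions of quotient varieties in positive
characteristics and their Euler characteristics}, preprint (2021).

\bibitem[Yas14]{Yas14}
T. Yasuda, \emph{The $p$-cyclic McKay correspondence via motivic integration},
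Compositio Math. 150 (2014).

\bibitem[Yas17]{Yas17}
T. Yasuda, \emph{The wild McKay correspondence and $p$-adic measures}, J. Eur.
Math. Soc. 19 (2017).

\bibitem[Yas21]{Yas21}
T. Yasuda, \emph{Open problems in the wild McKay correspondence and related
fields}, arXiv:2107.07073.

\end{thebibliography}
\end{document}
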